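\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\taum}{\tau_{\mathrm{m}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of the stability of a finite-size\\ neuronal population equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The activity of a finite population of spiking neurons can be modeled by a measure-valued equation driven by Poisson noise. Schmutz, L\"ocherbach and Schwalger proved that this equation is stable in variation. We give a shorter proof, based on one drift inequality for an explicit function of two solutions. Integrating the resulting estimate in time shows that the spike trains couple, and summing it over starting times yields the stationary solution. No recurrence or compactness argument is needed. The proof removes the regularity assumption on the intensity function and gives an explicit exponential bound on the coupling time.
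\end{abstract}

\section{Introduction}

In the limit of infinitely many neurons, a homogeneous network of leaky integrate-and-fire neurons with escape noise obeys a deterministic population equation \cite{Ger00,DemGal15,FouLoe16}. To retain the fluctuations of a population of $N$ neurons, Schwalger, Deger and Gerstner \cite{SchDeg17} proposed a stochastic equation in which a correction term pulls the neuronal mass back towards one. Schmutz, L\"ocherbach and Schwalger \cite{SLS} studied the version where this correction has constant strength $\Lambda$. Their main theorem states that it is stable, in a sense adapted from the work of Br\'emaud and Massouli\'e \cite{BreMas96} on nonlinear Hawkes processes.

The proof in \cite{SLS}, which is the only one we know of, uses separate methods for the two halves of the theorem. Coupling is deduced from recurrence of the mass, a comparison with a linear Hawkes process, and martingale convergence. The stationary solution takes more work: tightness in the Skorokhod space is proved by Aldous' criterion, with a second Lyapunov function and bounds on the derivative of the intensity function, and a subsequential limit is then shown to be stationary and to solve the equation.

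Our purpose is to obtain both halves from a single elementary estimate. We first recall the equation and state the result, and then explain where the ideas come from.

\subsection{The finite-size population equation}

Fix an integer $N\geq1$, a synaptic weight $J\in\R$, constants $\taum,\Lambda>0$, an external drive $\mu_t$ and a Borel intensity function $f:\R\to\R_+$. For a finite signed measure $\eta$ on $\R$, write $\eta[f]:=\int f\,d\eta$ and $\norm{\eta}:=|\eta|(\R)$. The state of the population is a distribution of voltages $\rho_t$ in the set $\M_+$ of finite nonnegative measures on $\R$. With
\[
\bar A[\nu]:=\big[\nu[f]+\Lambda(1-\norm{\nu})\big]_+ ,
\]
the voltage-structured SPDE of \cite{SLS} is
\begin{subequations}\label{eq:SPDE}
\begin{align}
&\partial_t\rho_t+\partial_u\Big(\Big(\frac{\mu_t-u}{\taum}+J\dot Z_t\Big)\rho_{t^-}\Big)=-f\rho_t+\dot Z_t\,\delta_0,\label{eq:transport}\\
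&Z_t=\frac1N\int_{]0,t]\times\R_+}\mathbf{1}_{z\leq N\bar A[\rho_{s^-}]}\,\pi(ds,dz),\label{eq:Z}
\end{align}
\end{subequations}
where $\pi$ is a Poisson random measure of intensity $ds\,dz$.

As in \cite{SLS}, Eq.~\eqref{eq:transport} is understood path by path. Between the jumps of $Z$, the state follows the semigroup
\begin{equation}\label{eq:S}
\cS(t)\nu:=\int_\R\delta_{\Phi_t(u)}\,e^{-\int_0^tf(\Phi_r(u))dr}\,\nu(du),
\qquad \Phi_t(u):=\mu+(u-\mu)e^{-t/\taum},
\end{equation}
written here for a constant drive $\mu$. At a jump of $Z$, it moves from $\nu=\rho_{t^-}$ to
\[
\Gamma\nu:=\nu(\,\cdot-J/N)+\tfrac1N\delta_0 .
\]
Left limits and measurability in $\M_+$ refer to the topology of weak convergence. Initial conditions may be random, and are jointly independent of the noise that comes after them.

\subsection{Assumptions and main result}

A solution is called \emph{stationary} if the law of $(Z_{s+t}-Z_s)_{t\geq0}$ is the same for all $s\geq0$. Given two solutions $(\rho,Z)$ and $(\tilde\rho,\tilde Z)$ on one probability space, a jump is \emph{synchronous} if both $Z$ and $\tilde Z$ make it, and \emph{asynchronous} if only one does. Their \emph{coupling time} is
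\[
T_c:=\inf\{s\geq0:\text{there is no asynchronous jump in }]s,\infty[\,\},
\qquad\inf\emptyset:=\infty .
\]

\begin{definition}[Stability in variation \cite{SLS}]
Eq.~\eqref{eq:SPDE} is \emph{stable in variation} if it has a stationary solution $\bar\rho$ with the following property: a solution with any $\M_+$-valued random initial condition can be coupled with $\bar\rho$ so that $T_c<\infty$ almost surely.
\end{definition}

The following two assumptions are in force throughout.

\begin{assumption}\label{as:mu}
The drive is a constant $\mu\in\R$.
\end{assumption}

\begin{assumption}\label{as:f}
The numbers $f_{\min}:=\inf f$ and $\norm{f}_\infty:=\sup f$ satisfy $0<f_{\min}\leq\norm{f}_\infty<\infty$.
\end{assumption}

\begin{theorem}\label{th:main}
Under Assumptions~\ref{as:mu} and~\ref{as:f}, Eq.~\eqref{eq:SPDE} is stable in variation. More precisely, it has a stationary solution $\bar\rho$ with $\E\norm{\bar\rho_0}<\infty$ whose coupling time with any solution $\rho$ driven by the same Poisson measure satisfies
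\begin{equation}\label{eq:main}
\P(T_c>t\mid\rho_0,\bar\rho_0)\leq Ce^{-\gamma t}\big(1+\norm{\rho_0}+\norm{\bar\rho_0}\big),\qquad t\geq0 .
\end{equation}
The constants $C,\gamma>0$ depend only on $N$, $\Lambda$, $f_{\min}$ and $\norm{f}_\infty$.
\end{theorem}

This contains Theorem~1 of \cite{SLS}, which assumes in addition that $f$ is differentiable with $f'(u)$ and $uf'(u)$ bounded.

\subsection{Relationship with earlier coupling arguments}

Two observations are taken from \cite[Lemmas~1 and~3]{SLS}: a large mass has a negative drift, and two solutions approach each other exponentially fast as long as their jumps are synchronous. We combine them by showing that
\begin{equation}\label{eq:F}
F(\nu,\tilde\nu):=\big(1-e^{-\kappa\norm{\nu-\tilde\nu}}\big)\big(b+\norm{\nu}+\norm{\tilde\nu}\big)
\end{equation}
decays exponentially in mean along any two solutions, for suitable $\kappa$ and $b$.

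The first factor is modeled on the probability that an asynchronous jump ever occurs. Exponential expressions for such probabilities appear in \cite{BreMas96,SLS} and in the work of Bena\"im, Le Borgne, Malrieu and Zitt \cite[Sec.~3]{BLMZ}, who study switched flows on a bounded set with the same competition between contraction and asynchronous jumps. Weighting a bounded distance by a Lyapunov function is the idea behind the weak Harris theorem of Hairer, Mattingly and Scheutzow \cite{HMS}, which Cloez and Hairer \cite{CloHai15} applied to processes with random switching. The product form of Eq.~\eqref{eq:F}, and the idea of estimating its drift directly, are those used for diffusions by Eberle, Guillin and Zimmer \cite[Sec.~2.2]{EGZ}.

Like \cite{BreMas96,SLS}, we look for a stationary solution by starting in the remote past. Here the approximations converge in norm, by the usual backward iteration argument for random maps that contract on average \cite{DiaFre99}. What is specific to this note is the choice of $F$ and the computation of its drift. No result of the works just mentioned is used in the proofs.

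\subsection{Plan of the paper}

Section~\ref{sec:well} lists four properties of the coefficients and, for completeness, constructs the solutions. Section~\ref{sec:stability} proves the drift inequality and deduces Theorem~\ref{th:main}.

\section{Well-posedness}\label{sec:well}

Put
\[
c:=f_{\min}\wedge\Lambda,\qquad L:=N(\norm{f}_\infty+\Lambda).
\]

\begin{lemma}\label{lem:basic}
Let $\nu,\tilde\nu\in\M_+$ and let $\eta$ be a finite signed measure. Then:
\begin{itemize}
\item[(a)] $N\,|\bar A[\nu]-\bar A[\tilde\nu]|\leq L\norm{\nu-\tilde\nu}$;
\item[(b)] $\bar A[\nu]-\nu[f]\leq\Lambda-c\norm{\nu}$;
\item[(c)] $\norm{\Gamma\nu-\Gamma\tilde\nu}=\norm{\nu-\tilde\nu}$ and $\norm{\Gamma\nu}=\norm{\nu}+1/N$;
\item[(d)] $t\mapsto\norm{\cS(t)\eta}$ is absolutely continuous, with derivative $-|\cS(t)\eta|[f]\leq-c\norm{\cS(t)\eta}$ for almost every $t$.
\end{itemize}
\end{lemma}

\begin{proof}
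(a) holds because $x\mapsto[x]_+$ is $1$-Lipschitz. The left side of (b) is the larger of $\Lambda(1-\norm{\nu})$ and $-\nu[f]$, and each is at most $\Lambda-c\norm{\nu}$. (c) holds because translations preserve the norm. For (d), note that $\cS(t)$ multiplies $\eta$ by a positive function and then transports it by an affine bijection. Hence $|\cS(t)\eta|=\cS(t)|\eta|$ and, by Fubini's theorem,
\[
\norm{\cS(t)\eta}=\int_\R e^{-\int_0^tf(\Phi_r(u))dr}\,|\eta|(du)=\norm{\eta}-\int_0^t|\cS(s)\eta|[f]\,ds.\qedhere
\]
\end{proof}

We take $\pi$ on $\R\times\R_+$, so that solutions can start at any time. Let $\cF_t$ be generated by the atoms of $\pi$ up to time $t$, together with any independent randomness used for initial conditions. The only tool we need from stochastic calculus is the \emph{compensation formula} \cite[Theorem~II.1.8]{JacShi}: for every nonnegative predictable $H$,
\begin{equation}\label{eq:comp}
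\E\int H(s,z)\,\pi(ds,dz)=\E\int H(s,z)\,ds\,dz .
\end{equation}
Note also that $(\nu,\tilde\nu)\mapsto\norm{\nu-\tilde\nu}$ is lower semicontinuous for the weak topology, hence measurable.

\begin{proposition}[Well-posedness]\label{prop:well}
For each $\nu\in\M_+$, Eq.~\eqref{eq:SPDE} has a pathwise unique solution on $\R_+$ with $\rho_0=\nu$. Moreover, $\E\norm{\rho_t}<\infty$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Let $\tau_0:=0$. Given the $n$-th jump time $\tau_n$, the equation forces $\rho_t=\cS(t-\tau_n)\rho_{\tau_n}$ until the first time $t>\tau_n$ at which $\pi$ has an atom $(t,z)$ with $z\leq N\bar A[\cS(t-\tau_n)\rho_{\tau_n}]$. This threshold is at most $L(1+\norm{\rho_{\tau_n}})$, so that time $\tau_{n+1}\in\,]\tau_n,\infty]$ is well defined. If it is finite, we apply $\Gamma$ and continue.

It remains to exclude explosion. Since $\norm{\rho_s}\leq\norm{\nu}+Z_s$, Eq.~\eqref{eq:comp} gives
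\[
\E Z_{t\wedge\tau_n}\leq\frac LN\int_0^t\big(1+\norm{\nu}+\E Z_{s\wedge\tau_n}\big)\,ds .
\]
By Gronwall's lemma, $\sup_n\E Z_{t\wedge\tau_n}<\infty$. As $Z_{t\wedge\tau_n}=n/N$ on $\{\tau_n\leq t\}$, it follows that $\tau_n\to\infty$ almost surely, and then that $\E Z_t<\infty$.
\end{proof}

For every $s$, this construction produces $(\rho_{s+t},Z_{s+t}-Z_s)_{t\geq0}$ by applying one and the same measurable map to $\rho_s$ and to the noise after time $s$, shifted back to time $0$. That noise is independent of $\cF_s$ and its law does not depend on $s$. We refer to this as the Markov property. It applies equally to a pair of solutions driven by $\pi$.

\section{Stability}\label{sec:stability}

\subsection{Coupling}

Define $F$ by Eq.~\eqref{eq:F}, with the constants
\begin{equation}\label{eq:constants}
\kappa:=\frac{3L}{c},\qquad R:=1+\frac{6\Lambda}{c},\qquad b:=Re^{\kappa R},\qquad\gamma:=\frac{c}{3b}.
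\end{equation}
Since $\kappa,b\geq1$, $\norm{\nu-\tilde\nu}\leq\norm{\nu}+\norm{\tilde\nu}$, and $(1-e^{-x})(1+x)\geq x$ for $x\geq0$, we have
\begin{equation}\label{eq:sandwich}
\norm{\nu-\tilde\nu}\leq F(\nu,\tilde\nu)\leq b+\norm{\nu}+\norm{\tilde\nu}.
\end{equation}

\begin{lemma}[Contraction]\label{lem:contraction}
Let $\rho$ and $\tilde\rho$ be the solutions driven by $\pi$ and started from $\nu,\tilde\nu\in\M_+$. For all $t\geq0$,
\[
\E\norm{\rho_t-\tilde\rho_t}\leq\E F(\rho_t,\tilde\rho_t)\leq e^{-\gamma t}F(\nu,\tilde\nu).
\]
\end{lemma}

\begin{proof}
The first inequality follows from Eq.~\eqref{eq:sandwich}. For the second, we omit the time index and write
\[
D:=\norm{\rho-\tilde\rho},\quad V:=\norm{\rho}+\norm{\tilde\rho},\quad G:=1-e^{-\kappa D},\quad a:=\bar A[\rho],\quad\tilde a:=\bar A[\tilde\rho].
\]
Then $F=G\,(b+V)$ changes in three ways. At a jump, the bounds below are evaluated just before the jump.
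\begin{itemize}
\item \emph{Between jumps.} Lemma~\ref{lem:basic}(d), applied to $\rho-\tilde\rho$, $\rho$ and $\tilde\rho$, gives $\dot D\leq-cD$ and $\dot V=-\rho[f]-\tilde\rho[f]$ almost everywhere. Since $\kappa c=3L$,
\[
\dot F\leq-3LDe^{-\kappa D}(b+V)-G\big(\rho[f]+\tilde\rho[f]\big).
\]
\item \emph{Synchronous jumps} occur at rate $N(a\wedge\tilde a)$. By Lemma~\ref{lem:basic}(c), they leave $D$ unchanged and add $2/N$ to $V$, so $F$ increases by $2G/N$.
\item \emph{Asynchronous jumps} occur at rate $N|a-\tilde a|$, which is at most $LD$ by Lemma~\ref{lem:basic}(a). They add $1/N$ to $V$, and the new value of $G$ is at most $1$. So $F$ increases by at most
\[
b+V+\frac1N-G\,(b+V)=\frac GN+e^{-\kappa D}\Big(b+V+\frac1N\Big)\leq\frac GN+2e^{-\kappa D}(b+V).
\]
\end{itemize}
Multiply the jump bounds by their rates and add the three contributions. Because $2(a\wedge\tilde a)+|a-\tilde a|=a+\tilde a$, the total is at most
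\[
Q:=G\,\big(a-\rho[f]+\tilde a-\tilde\rho[f]\big)-LDe^{-\kappa D}(b+V).
\]
By Lemma~\ref{lem:basic}(b), the first term is at most $G(2\Lambda-cV)=\frac c3G(R-1-3V)$. In the second, $LD=\frac c3\kappa D\geq\frac c3G$ and $D\leq V$. Therefore
\begin{equation}\label{eq:drift}
Q\leq-\frac c3\,G\,\big(1+3V+be^{-\kappa V}-R\big)\leq-\frac c3\,G\,(1+V)\leq-\gamma F .
\end{equation}
The middle inequality holds because either $V\geq R$ or $be^{-\kappa V}\geq R$, and the last because $b+V\leq b(1+V)$.

Let $\sigma_n$ be the $n$-th jump time of $Z+\tilde Z$. Up to $\sigma_n$ we have $V\leq V_0+2n/N$, so all the quantities above are bounded. Write the increment of $e^{\gamma s}F_s$ as the integral of its derivative plus the sum of its jumps, and apply Eq.~\eqref{eq:comp} to the jump bounds. This gives
\[
\E\big[e^{\gamma(t\wedge\sigma_n)}F_{t\wedge\sigma_n}\big]\leq F_0+\E\int_0^{t\wedge\sigma_n}e^{\gamma s}(\gamma F_s+Q_s)\,ds\leq F_0 .
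\]
Since $\sigma_n\to\infty$ by Proposition~\ref{prop:well}, Fatou's lemma finishes the proof.
\end{proof}

\begin{corollary}\label{cor:coupling}
In the setting of Lemma~\ref{lem:contraction}, $\P(T_c>t)\leq(L/\gamma)\,e^{-\gamma t}F(\nu,\tilde\nu)$ for all $t\geq0$.
\end{corollary}

\begin{proof}
If $T_c>t$, there is an asynchronous jump after time $t$. By Eq.~\eqref{eq:comp} and Lemmas~\ref{lem:basic}(a) and~\ref{lem:contraction}, the expected number of such jumps is
\[
\E\int_t^\infty N\,\big|\bar A[\rho_s]-\bar A[\tilde\rho_s]\big|\,ds\leq L\int_t^\infty\E\norm{\rho_s-\tilde\rho_s}\,ds\leq\frac L\gamma\,e^{-\gamma t}F(\nu,\tilde\nu).\qedhere
\]
\end{proof}

In particular, $\E e^{\theta T_c}<\infty$ for all $\theta<\gamma$, which recovers \cite[Theorem~2]{SLS}.

\subsection{Existence of the stationary process}

\begin{proposition}\label{prop:stationary}
There is an $\cF_0$-measurable random measure $\bar\nu_0\in\M_+$, with $\E\norm{\bar\nu_0}<\infty$, such that the solution $\bar\rho$ started from $\bar\nu_0$ has the law of $\bar\nu_0$ at every time $t\geq0$. This solution is stationary.
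\end{proposition}

\begin{proof}
For real $s\geq0$, let $\rho^{[s]}$ be the solution driven by $\pi$ and started from the zero measure at time $-s$, and put $\xi_s:=\rho^{[s]}_0$. By shift invariance of the law of $\pi$,
\begin{equation}\label{eq:shift}
\rho^{[s]}_t\text{ has the law of }\xi_{s+t},\qquad t\geq-s .
\end{equation}
Let $n\in\mathbb{N}$ and $h\geq0$. At time $-n$, the solution $\rho^{[n]}$ is zero and $\rho^{[n+h]}$ has the law of $\xi_h$. Applying Lemma~\ref{lem:contraction} conditionally on $\cF_{-n}$, and then Eq.~\eqref{eq:sandwich}, we get
\begin{equation}\label{eq:cauchy}
\E\norm{\xi_{n+h}-\xi_n}\leq e^{-\gamma n}\big(b+\E\norm{\xi_h}\big),
\end{equation}
where $\E\norm{\xi_h}<\infty$ by Proposition~\ref{prop:well}. Taking $h=1$ shows that $\Sigma:=\sum_{n\geq0}\norm{\xi_{n+1}-\xi_n}$ is integrable. Since $\M_+$ is complete for the norm, $\xi_n$ converges in norm, almost surely, to an $\cF_0$-measurable limit $\bar\nu_0$. As $\xi_0=0$, both $\norm{\xi_n}$ and $\norm{\bar\nu_0}$ are at most $\Sigma$.

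Now fix $t\geq0$. Eq.~\eqref{eq:cauchy} with $h=t$ shows that $\norm{\xi_{n+t}-\bar\nu_0}\to0$ in probability. On the other hand, Lemma~\ref{lem:contraction}, applied conditionally on $\cF_0$, gives
\[
\E\norm{\rho^{[n]}_t-\bar\rho_t}\leq\E F(\xi_n,\bar\nu_0)\longrightarrow0,
\]
because $F(\xi_n,\bar\nu_0)$ tends to $0$ almost surely and is dominated by $b+2\Sigma$. Norm convergence implies weak convergence, so $\xi_{n+t}\to\bar\nu_0$ and $\rho^{[n]}_t\to\bar\rho_t$ in law. By Eq.~\eqref{eq:shift}, the two limits have the same law. Stationarity follows from the Markov property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\bar\rho$ from Proposition~\ref{prop:stationary}, and let $\rho$ be driven by the same $\pi$ from an arbitrary random initial condition. Conditionally on $(\rho_0,\bar\rho_0)$, Corollary~\ref{cor:coupling} and Eq.~\eqref{eq:sandwich} give Eq.~\eqref{eq:main} with $C=Lb/\gamma$. Both initial masses are finite, so letting $t\to\infty$ yields $\P(T_c=\infty\mid\rho_0,\bar\rho_0)=0$. Hence $T_c<\infty$ almost surely, without any moment condition on $\rho_0$.
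\end{proof}

\begin{corollary}
The jump process of every stationary solution has the same law as the jump process $\bar Z$ of $\bar\rho$. Moreover, $\E\bar Z_1>0$.
\end{corollary}

\begin{proof}
Couple a stationary solution $(\rho,Z)$ with $(\bar\rho,\bar Z)$ as above. The increments after time $s$ have the laws of $Z$ and $\bar Z$, and they coincide with probability at least $\P(T_c\leq s)$, which tends to $1$. So the two laws are equal. If $\E\bar Z_1=0$, then by stationarity $\bar Z$ never jumps. Thus $\norm{\bar\rho_t}\to0$ and $\bar A[\bar\rho_t]\to\Lambda>0$, and Eq.~\eqref{eq:comp} makes the expected number of jumps infinite, a contradiction.
\end{proof}

\section{Conclusions}

The stability theorem of \cite{SLS}, including the existence of the stationary process and the exponential moments of the coupling time, follows from the drift inequality~\eqref{eq:drift}. That inequality uses the neuron model only through Lemma~\ref{lem:basic}. This explains why $f$ need not be continuous, and why the constants do not involve $J$, $\mu$ or $\taum$. The rate $\gamma$ in Eq.~\eqref{eq:constants} is exponentially small in $N$, and we do not claim that it is sharp. As in \cite{SLS}, the factor $\Lambda$ is constant; the history-dependent factor of the original model \cite{SchDeg17} is not covered.

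\end{document}
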